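\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Amp}{\mathcal{A}}

\begin{document}

\title{Interactions of the Holographic Dilaton to All Orders in Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the tree-level scattering amplitude of four holographic dilatons to all orders in derivatives. The calculation applies to 5D Einstein gravity with any number of scalars, arbitrary bulk and IR brane potentials, and full backreaction, provided the breaking of scale invariance is spontaneous. The amplitude is fixed by two functions of one variable, which describe the exchange of spin-2 and spin-0 Kaluza--Klein (KK) modes. In the Randall--Sundrum (RS) model it is a combination of Bessel functions, whose leading term is the known $a$-anomalous interaction. In a general geometry the two towers give non-negative, model-dependent contributions to this interaction, and we show that these always add up to the UV anomaly. The coupling of the dilaton to traceless brane matter is instead not fixed by the anomaly. Every coefficient in its derivative expansion is bounded below by the RS value at the same anomaly and decay constant. Finally, the KK resonances supply at least a quarter, but never all, of the dispersive sum rule for $a$.
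\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Composite Higgs models~\cite{Agashe}, and many other proposals for physics beyond the Standard Model, rely on a conformal field theory (CFT) whose scale invariance is spontaneously broken. Such a sector contains a dilaton. In a holographic description the dilaton is the radion of a warped extra dimension~\cite{RS,RZ,APR}, and the heavier composites are Kaluza--Klein (KK) modes. Below the first resonance, these modes are visible only through the higher-derivative terms that they leave in the dilaton action.

For pions it has long been useful to ask which low-energy constants are fixed by anomalies, which depend on the dynamics, and which resonances generate them. We ask the same questions for the dilaton $\tau$. Its leading derivative interaction is
\begin{equation}
    \mathcal{L} \supset 2a\,(\partial\tau)^4 ,
\end{equation}
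and anomaly matching identifies the coefficient with the Weyl $a$-anomaly of the broken sector~\cite{ST,KS} (see~\cite{Aminov} for a recent treatment).

Cs\'aki, Hubisz, Ismail, Rigo and Sgarlata~\cite{CHIRS} obtained this term in the Randall--Sundrum (RS) model by integrating out KK gravitons. They found $a=1/(8\kappa^2k^3)$, where $\kappa$ is the 5D gravitational coupling and $k$ the inverse AdS radius, together with a coupling $T^{\mu\nu}\partial_\mu\tau\partial_\nu\tau$ to matter that is proportional to $a$. Their calculation stops at four derivatives and takes the background to be exactly AdS. They proposed backreacted ``soft wall'' geometries~\cite{CEGH,BCHST} as a next step. Other holographic derivations of the anomaly term use a probe brane~\cite{Elvang}, introduce $\tau$ as a non-dynamical spurion~\cite{Hoyos1}, or neglect its mixing with gravity in a slowly varying flow~\cite{KW}. The dilaton pole of backreacted flows has been studied in two-point functions~\cite{BL,Hoyos2}. There is also a large literature on amplitudes with external KK gravitons and on the sum rules that control their growth~\cite{BH,Chiv1,Chiv2,dGV1,dGV2}, in which the overlap of a KK graviton with two RS radions already appears.

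Our goal is to remove both restrictions of Ref.~\cite{CHIRS} for four-particle processes. We keep every order in derivatives, and we allow bulk scalars with arbitrary potentials and arbitrary backreaction. We find that the tree-level four-dilaton amplitude is exactly
\begin{equation}\label{eq:main}
    \Amp(s,t,u)=\frac{1}{f^4}\Big[(s^2-6tu)\,a_2(s)+4s^2\,a_0(s)\Big]+(s\leftrightarrow t)+(s\leftrightarrow u),
\end{equation}
where $f$ is the decay constant. The functions $a_2$ and $a_0$ are matrix elements of the spin-2 and spin-0 Green's functions between sources that we give explicitly. For every choice of potentials they obey
\begin{equation}\label{eq:mainsum}
    a_2(0)+a_0(0)=\frac{1}{8\kappa^2k^3},
\end{equation}
with $k$ the curvature at the AdS boundary. In the RS model $a_0$ vanishes and
\begin{equation}\label{eq:mainRS}
    a_2(s)=\frac{16a}{x^4}\left[\frac{24J_3(x)}{J_1(x)}-x^2\right],\qquad x^2=\frac{48a\,s}{f^2}.
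\end{equation}
The value of the sum in Eq.~\eqref{eq:mainsum} is what anomaly matching predicts, so it serves as a check. To our knowledge the amplitude itself, and the division of the anomaly between the towers, are new.

We fix our conventions for dilaton scattering in \S~\ref{sec:eft}. In \S~\ref{sec:holo} we derive Eqs.~\eqref{eq:main}--\eqref{eq:mainRS}, leaving the verification of the field equations to Appendices~\ref{app:second} and~\ref{app:zero}. In \S~\ref{sec:pheno} we turn to matter couplings and show that the RS values are sharp lower bounds (the all-orders proof is in Appendix~\ref{app:bound}). In \S~\ref{sec:disp} we compare the amplitude with the dispersion relation that underlies the $a$-theorem.

\section{Low-energy scattering of the dilaton}\label{sec:eft}

We use the mostly-plus signature. When the breaking is spontaneous the dilaton has no potential, and its leading equation of motion is $\Box\tau=(\partial\tau)^2$. Up to total derivatives, the scale-invariant operators with four derivatives are $(\partial\tau)^4$, $(\partial\tau)^2\Box\tau$ and $(\Box\tau)^2$. They coincide on this equation, so the action can be brought to the form
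\begin{equation}\label{eq:eft}
    S=\int d^4x\left[-\frac{f^2}{2}e^{-2\tau}(\partial\tau)^2+2a_{\rm eff}(\partial\tau)^4+\mathcal{O}(\partial^6)\right].
\end{equation}
We write $a_{\rm eff}$ because we will not assume anomaly matching. Setting $e^{-\tau}=1+r$, the canonical field is $\varphi=-fr$, and the four-point amplitude begins as
\begin{equation}\label{eq:lowamp}
    \Amp=\frac{1}{f^4}\Big[4a_{\rm eff}\,(s^2+t^2+u^2)+g\,stu+\cdots\Big].
\end{equation}
The amplitude therefore determines the four-derivative action to all orders in $\tau$.

We will need the canonical and improved stress tensors of $r$,
\begin{equation}\label{eq:theta}
    t_{\mu\nu}=\partial_\mu r\,\partial_\nu r-\frac12\eta_{\mu\nu}(\partial r)^2,\qquad
    \theta_{\mu\nu}=t_{\mu\nu}-\frac16(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\,r^2 .
\end{equation}
When $\Box r=0$ both are conserved and $\theta_{\mu\nu}$ is traceless. For two plane waves with momenta $\pm\vec p$ in their center-of-mass frame, the bilinear part of $\theta_{\mu\nu}$ is the spatial tensor $2(p_ip_j-\frac13\delta_{ij}\vec p^{\,2})$, with $\vec p^{\,2}=s/4$. Contracting the incoming and outgoing pairs at scattering angle $\vartheta$ gives
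\begin{equation}\label{eq:contract}
    \theta^{(12)}_{\mu\nu}\theta^{(34)\mu\nu}=\frac{s^2}{4}\left(\cos^2\vartheta-\frac13\right)=\frac{s^2-6tu}{6}.
\end{equation}

\section{Amplitudes of the holographic dilaton}\label{sec:holo}

A derivative expansion becomes longer at every order. We instead expand in the number of dilatons and keep the full momentum dependence. The calculation is manageable because there is a nonlinear ansatz for the dilaton on which the 5D action is exactly that of a free field. All interactions then come from the heavy fields that this ansatz sources.

\subsection{The bulk theory and its vacua}\label{sec:setup}

We consider gravity coupled to scalars $\Phi^i$ with a positive metric $G_{ij}(\Phi)$, on a space that runs from an IR brane to the AdS boundary:
\begin{equation}\label{eq:action}\begin{split}
    S={}&\N\int d^5x\sqrt{-g}\left[\frac R2-\frac12G_{ij}\,\partial_M\Phi^i\partial^M\Phi^j-V(\Phi)\right]\\
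    &+\N\int_{\rm IR}d^4x\sqrt{-\hat g}\,\big[K-\lambda(\Phi)\big]+S_{\rm UV}.
\end{split}\end{equation}
Here $\hat g$ is the induced metric, and $S_{\rm UV}$ contains the Gibbons--Hawking--York term and the counterterms at the boundary~\cite{dHSS}. We have scaled the asymptotic AdS radius to one, so that $V$ has a critical point at $\Phi=0$ with $V(0)=-6$. The prefactor is $\N=2/(\kappa^2k^3)$, where the $2$ counts both halves of the orbifold, as in~\cite{CHIRS}. The anomaly of the unbroken CFT is~\cite{HS}
\begin{equation}\label{eq:aUV}
    a=\frac{\N}{16}=\frac{1}{8\kappa^2k^3}.
\end{equation}

We write a Poincar\'e-invariant solution as
\begin{equation}\label{eq:background}
    ds^2=b(w)\,\eta_{\mu\nu}dx^\mu dx^\nu+\frac{dw^2}{b(w)^2},\qquad 0\le w<\infty,
\end{equation}
with the brane at $w=0$ and $b>0$. Let a prime denote $\partial_w$, let $D$ be its covariant version on the scalar manifold, and let indices on $V$ and $\lambda$ denote covariant derivatives. The field equations are
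\begin{equation}\label{eq:bg}\begin{gathered}
    H\equiv\frac32b'^2-\frac12b^2\Phi'^2+V=0,\qquad F\equiv3b''+2b\,\Phi'^2=0,\\
    E^i\equiv D(b^3\Phi'^i)-bV^i=0,
\end{gathered}\end{equation}
with $b'=-\frac23\lambda$ and $b\Phi'_i=\lambda_i$ on the brane. Solving the brane conditions takes one tuning, which is the vanishing of the dilaton quartic.

We make two assumptions about the solution. First, the scalars are dual to operators of dimension larger than two, and these operators have expectation values but no sources. Thus $\Phi=\mathcal{O}(w^{-\Delta/2})$ for some $\Delta>2$, each derivative lowers the power by one, and fluctuations fall off in the same way. Second, the vacuum is stable and the dilaton is its only massless mode. The potentials are otherwise arbitrary. In particular, the soft wall with constant $V$~\cite{CEGH,BCHST} is included, with the brane placed anywhere in front of the singularity.

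Eq.~\eqref{eq:bg} makes $b$ concave, which is the familiar monotonicity of holographic flows~\cite{FGPW}. Since $b'\to2$ at large $w$, there is a mass scale $M$ such that
\begin{equation}\label{eq:concave}
    b=2w+M^2+\mathcal{O}(w^{1-\Delta}),\qquad b\le2w+M^2 .
\end{equation}
The RS model is the case $\Phi=0$, where $b=2w+M^2$ and $M$ is the usual KK scale. It is convenient to define
\begin{equation}\label{eq:vxi}
    v=1-\frac{wb'}{b},\qquad \xi=\frac wb .
\end{equation}
By the definitions and $F=0$, these satisfy
\begin{equation}\label{eq:ids}
    wv'+v(1-v)=\frac23w^2\Phi'^2,\qquad \xi'=\frac vb .
\end{equation}
Concavity gives $bv\ge b(0)>0$. Hence $\xi$ increases from $0$ to $1/2$, while $v\to0$ and $wv\to M^2/2$ at the boundary.

\subsection{$\mathcal{O}(r^2)$: the kinetic term}\label{sec:kinetic}

A general metric can be parametrized as
\begin{equation}\label{eq:ADM}
    ds^2=b\,\gamma_{\mu\nu}(dx^\mu+n^\mu dw)(dx^\nu+n^\nu dw)+\frac{dw^2}{b^2},
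\end{equation}
where now all fields depend on $x$ and $w$. The Gauss--Codazzi relation splits the action as $S=\N(S_\parallel+S_\perp)$ plus counterterms, with
\begin{align}
    S_\parallel&=\int d^4x\,dw\sqrt{-\gamma}\left[\frac12R[\gamma]-\frac12\,\partial_\mu X\cdot\partial^\mu X\right],\label{eq:Spar}\\
    S_\perp&=\int d^4x\,dw\sqrt{-\gamma}\;b\left[\frac{K^2-K_{\mu\nu}K^{\mu\nu}}{2}-\frac{(\partial_n\Phi)^2}{2}-V\right]-\int_{w=0}d^4x\sqrt{-\gamma}\,b^2\lambda .\label{eq:Sperp}
\end{align}
Here $K_{\mu\nu}$ and $\partial_n$ refer to the slices of constant $w$. We have collected the scalars into $X=(\ln b,\Phi^i)$, with target-space metric ${\rm diag}(\frac32,G_{ij})$. We write $\langle Y|\tilde Y\rangle=\int dw\,Y\cdot\tilde Y$, and use the same brackets for ordinary functions of $w$.

Dilatations map a solution of Eq.~\eqref{eq:bg} to a one-parameter family of solutions with the same boundary metric. Our ansatz lets the parameter depend on $x$:
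\begin{equation}\label{eq:ansatz}
    \gamma_{\mu\nu}=\eta_{\mu\nu},\qquad n^\mu=0,\qquad b\to\chi\,b(w/\chi),\qquad\Phi\to\Phi(w/\chi),
\end{equation}
with $\chi=e^{-2\tau(x)}=(1+r)^2$. In RS this reads $b=2w+M^2e^{-2\tau}$, the nonlinear form of the radion profile~\cite{CGR} used in~\cite{CHIRS}.

The important property of Eq.~\eqref{eq:ansatz} is that \emph{$S_\perp$ is stationary for every $\chi(x)$}. At $n^\mu=0$ the functional $S_\perp$ contains no $x$-derivatives, and at each $x$ the ansatz is a vacuum. This takes care of the variations of $\gamma_{\mu\nu}$ and $X$, including the brane conditions. The variation of $n^\mu$ gives
\begin{equation}
    \frac32\partial_\mu b'+b\,\Phi'\cdot\partial_\mu\Phi=\frac12F(w/\chi)\,\partial_\mu(w/\chi)=0 .
\end{equation}
The value of $S_\perp$ is canceled by the counterterms (Appendix~\ref{app:second}), which leaves only $S_\parallel$.

At $r=0$ we have $\partial_rX=(2v,-2w\Phi')$. By Eq.~\eqref{eq:ids}, its square is a total derivative:
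\begin{equation}\label{eq:rho}
    \rho(w)\equiv6v^2+4w^2\Phi'^2=6\,(wv)' .
\end{equation}
At finite $r$ the square is $\rho(w/\chi)/\chi$, whose integral over $w$ does not depend on $\chi$. The action of the ansatz is therefore exactly quadratic,
\begin{equation}\label{eq:free}
    S=-\frac{f^2}{2}\int d^4x\,(\partial r)^2,\qquad f^2=3\N M^2=48a\,M^2 .
\end{equation}

\subsection{$\mathcal{O}(r^4)$: the exact amplitude}\label{sec:amplitude}

Now let $r$ be a sum of four plane waves with $\Box r=0$. Only $S_\parallel$ contributes to the first variation of the action about the ansatz. Using $(\partial r)^2=\frac12\Box r^2$, we obtain
\begin{equation}\label{eq:source}
    \delta S=\N\int d^4x\,dw\left[\frac12\rho\,t^{\mu\nu}\delta\gamma_{\mu\nu}+U\cdot\delta X\;\Box r^2\right]+\mathcal{O}(r^3),
\end{equation}
where $U$ is half the covariant second derivative of $X$ with respect to $r$. At $r=0$ this derivative is $4\partial_{\ln\chi}^2-2\partial_{\ln\chi}$, so that
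\begin{equation}\label{eq:U}
    U=\big(-2wv'-v,\;\;2w^2D\Phi'+3w\Phi'\big).
\end{equation}
There is no term linear in $r$ in Eq.~\eqref{eq:source}, so the ansatz solves the linearized equations.

The tree amplitude is the part of the on-shell action that is linear in each of the four waves. By Eq.~\eqref{eq:free}, the ansatz itself contributes nothing at this order. The correction to it is of order $r^2$ and solves the linearized equations with the source~\eqref{eq:source}. The quartic action is then one half of Eq.~\eqref{eq:source}, evaluated on that correction. This includes every exchange diagram and every contact vertex. Gauge invariance allows us to use any solution, and in Appendix~\ref{app:second} we verify the following one:
\begin{equation}\label{eq:solution}
    \delta\gamma_{\mu\nu}=h_{\mu\nu}-\frac{\rho}{6}r^2\eta_{\mu\nu},\qquad\delta X=r^2Z+Y,\qquad n^\mu=0,
\end{equation}
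with $Z=(wv'+v^2,\,-wv\Phi')$ and
\begin{equation}\label{eq:heavy}
    (L_2-\Box)\,h_{\mu\nu}=2\rho\,\theta_{\mu\nu},\qquad(L_0-\Box)\,Y=\J\,\Box r^2 .
\end{equation}

The tensor $h_{\mu\nu}$ is transverse and traceless. Its operator is
\begin{equation}
    L_2=-\partial_w\,b^3\,\partial_w ,
\end{equation}
with a Neumann condition on the brane. The scalar fluctuation $Y=(c/b,\pi^i)$ obeys the constraint
\begin{equation}\label{eq:constraint}
    c'+\frac23b\,\Phi'\cdot\pi=0,
\end{equation}
and $L_0$ is the Hessian of $-S_\perp$ on such fluctuations. It is the usual self-adjoint mass operator of the KK scalars in longitudinal gauge~\cite{CGK,AG}, and is written out in Eq.~\eqref{eq:L0}. Its source is
\begin{equation}\label{eq:J}
    \J=U+Z=\left(-\frac23w^2\Phi'^2,\;\;2w^2D\Phi'+(3-v)\,w\Phi'\right).
\end{equation}
Both operators have discrete spectra, since the conformal length $\int dw\,b^{-3/2}$ is finite.

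When we substitute Eq.~\eqref{eq:solution} back, the terms without $h_{\mu\nu}$ or $Y$ are proportional to $r^2\Box r^2$ and integrate to zero on shell. What remains is
\begin{equation}\label{eq:S4}
    S_4=\int d^4x\left[3\,\theta^{\mu\nu}a_2(\Box)\,\theta_{\mu\nu}+\frac12\,(\Box r^2)\,a_0(\Box)\,(\Box r^2)\right],
\end{equation}
where
\begin{equation}\label{eq:a2a0}
    a_2(s)=\frac{\N}{6}\,\langle\rho|\frac{1}{L_2-s}|\rho\rangle,\qquad
    a_0(s)=\N\,\langle\J|\frac{1}{L_0-s}|\J\rangle .
\end{equation}
With Eq.~\eqref{eq:contract}, this gives the amplitude~\eqref{eq:main}.

Both $\rho$ and $\J$ are square integrable, so $a_2$ and $a_0$ fall as $1/s$ away from the positive real axis. The amplitude therefore grows only linearly when $s$, $t$ and $u$ become large together in that region. This is the growth expected of two-derivative gravity, which for external KK gravitons requires cancellations among modes~\cite{BH,Chiv1}.

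\subsection{$s\to0$: the $a$-anomaly}\label{sec:anomaly}

Summing over channels, $\sum(s^2-6tu)=4(s^2+t^2+u^2)$. Comparison with Eq.~\eqref{eq:lowamp} then gives $a_{\rm eff}=a_2(0)+a_0(0)$.

The tensor equation at zero momentum is $-(b^3\psi')'=\rho$. By Eq.~\eqref{eq:rho} and the Neumann condition, it integrates to $b^3\psi'=-6wv$. Hence
\begin{equation}\label{eq:a20}
    a_2(0)=\frac{\N}{6}\int_0^\infty dw\,b^3\psi'^2=6\N\int_0^\infty dw\,\frac{w^2v^2}{b^3}.
\end{equation}
The scalar equation $L_0Y=\J$ is a coupled system that involves the second derivatives of both potentials. It can nevertheless be solved in quadratures, as we show in Appendix~\ref{app:zero}. The existence of a solution means that $\J$ is orthogonal to the dilaton zero mode, so $a_0$ has no pole at $s=0$. Its value there is
\begin{equation}\label{eq:a00}
    a_0(0)=\N\int_0^\infty dw\,\frac{w^4\Phi'^2}{b^3}.
\end{equation}

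Each integral depends on the whole geometry, but their sum does not. Using Eq.~\eqref{eq:ids},
\begin{equation}\label{eq:total}
    \frac{d}{dw}\left[\frac{\xi^3(1+3v)}{2}\right]
    =\frac{3\xi^2}{2b}\Big[v(1+3v)+wv'\Big]
    =\frac{6w^2v^2+w^4\Phi'^2}{b^3}.
\end{equation}
The bracket on the left vanishes on the brane and tends to $1/16$ at the boundary. We conclude that
\begin{equation}\label{eq:match}
    a_{\rm eff}=a_2(0)+a_0(0)=\frac{\N}{16}=a ,
\end{equation}
which is Eq.~\eqref{eq:mainsum}. The share of the KK gravitons is
\begin{equation}\label{eq:nu}
    \nu\equiv\frac{a_2(0)}{a}=96\int_0^{1/2}d\xi\,\xi^2v,\qquad0<\nu\le1 .
\end{equation}
By Eq.~\eqref{eq:a00}, $\nu=1$ only if the scalars are constant. In any backreacted geometry, integrating out the gravitons alone would give too small an anomaly.

Ref.~\cite{CHIRS} points out that if the curvature is changed by \emph{explicit} breaking in the UV, the anomaly term is set by the curvature near the IR brane. Here the deformation is produced by expectation values and moves with the dilaton. The anomaly term is then set by the UV curvature, however strongly the IR region is deformed.

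\subsection{The RS model in closed form}\label{sec:RS}

For $\Phi=0$ the scalar source vanishes. In terms of $z=M/\sqrt b\in(0,1]$ we have
\begin{equation}
    |dw|=M^2\frac{dz}{z^3},\qquad\rho=6z^4,\qquad L_2=-M^2z^3\,\partial_z\,z^{-3}\partial_z .
\end{equation}
Since $z^4$ is annihilated by this differential operator, $(L_2-s)\psi=\rho$ is easy to solve. With $x=\sqrt s/M$, the normalizable solution with $\partial_z\psi=0$ at $z=1$ is
\begin{equation}\label{eq:psiRS}
    M^2\psi=\frac{24\,z^2J_2(xz)}{x^3J_1(x)}-\frac{6z^4}{x^2}.
\end{equation}
Using $\int_0^1dz\,z^3J_2(xz)=J_3(x)/x$ in Eq.~\eqref{eq:a2a0}, we arrive at Eq.~\eqref{eq:mainRS}. Its poles lie at the KK masses $m_n=j_{1,n}M$, where $j_{1,n}$ are the positive zeros of $J_1$:
\begin{equation}\label{eq:RSpoles}
    \frac{a_2(s)}{a}=\sum_{n\ge1}\frac{3072}{j_{1,n}^4\,(j_{1,n}^2-x^2)}
    =1+\frac{x^2}{15}+\frac{13x^4}{2880}+\frac{11x^6}{35840}+\cdots .
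\end{equation}
Every four-dilaton Wilson coefficient can be read off from this function. With $\Sigma=s^2+t^2+u^2$, the first few are
\begin{equation}\label{eq:RSexp}
    \Amp_{\rm RS}=\frac{a}{f^4}\left[4\Sigma-\frac{stu}{M^2}+\frac{13}{5760}\frac{\Sigma^2}{M^4}-\frac{11}{10240}\frac{stu\,\Sigma}{M^6}+\cdots\right].
\end{equation}
The first term is the anomalous interaction found in Ref.~\cite{CHIRS}.

\section{Phenomenology}\label{sec:pheno}

Dilaton self-scattering would be hard to observe, so we now consider pair production from light matter. We take the matter to be localized on the IR brane and coupled only to the induced metric. We also take it to be classically Weyl invariant, as is the case for gluons, photons and massless fermions. Such fields have no tree-level coupling to a single dilaton, which makes the two-dilaton coupling their leading one.

\subsection{Dilaton-matter couplings}\label{sec:matter}

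By Weyl invariance, the matter action on the ansatz~\eqref{eq:ansatz} does not depend on $r$. Its only effect is to add $\frac12T^{\mu\nu}\delta\gamma_{\mu\nu}|_{w=0}$ to the source~\eqref{eq:source}. Since $T_{\mu\nu}$ is conserved and traceless, it sources only $h_{\mu\nu}$, through the replacement $\rho\,\theta_{\mu\nu}\to\rho\,\theta_{\mu\nu}+\delta(w)T_{\mu\nu}/\N$ in Eq.~\eqref{eq:heavy}. The cross term in the on-shell action is
\begin{equation}\label{eq:C}
    S_{\rm mix}=\int d^4x\;T^{\mu\nu}\,C(\Box)\,\partial_\mu r\,\partial_\nu r,\qquad
    C(s)=\langle\delta|\frac{1}{L_2-s}|\rho\rangle=\sum_{n\ge0}C_n\,s^n ,
\end{equation}
where $\langle\delta|$ evaluates a function at $w=0$. In RS, Eq.~\eqref{eq:psiRS} gives
\begin{equation}\label{eq:CRS}
    C^{\rm RS}(s)=\frac{6J_3(x)}{s\,J_1(x)}=\frac{12a}{f^2}\left(1+\frac{x^2}{16}+\frac{x^4}{240}+\cdots\right).
\end{equation}
The leading term agrees with the dimension-8 coupling of Ref.~\cite{CHIRS}, where it was proposed as a probe of the anomaly.

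In a general geometry the leading coefficient is
\begin{equation}\label{eq:C0}
    C_0=6\int_0^\infty dw\,\frac{wv}{b^3}=6\int_0^{1/2}\frac{\xi\,d\xi}{b}.
\end{equation}
Because $b$ is concave, it lies below each of its tangent lines, $b\le\beta_0+\beta_1w$. Dividing by $b$ gives $1/b\ge(1-\beta_1\xi)/\beta_0$. Integrating up to $\xi=1/\beta_1\le1/2$, we find
\begin{equation}\label{eq:tangent}
    C_0\ge\frac{1}{\beta_0\beta_1^2}.
\end{equation}
The asymptote in Eq.~\eqref{eq:concave} has $\beta_0=M^2$ and $\beta_1=2$, so that
\begin{equation}\label{eq:C0bound}
    C_0\ge\frac{12a}{f^2}.
\end{equation}
In Appendix~\ref{app:bound} we extend this to the entire derivative expansion. At fixed $a$ and $f$,
\begin{equation}\label{eq:Cbound}
    C_n\ge C_n^{\rm RS}\qquad\text{for all }n\ge0,
\end{equation}
and equality for any one $n$ holds only in the RS geometry.

There is no corresponding upper bound. Consider the solvable single-field model~\cite{DFGK}
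\begin{equation}\label{eq:example}
    V=-6+\frac{\Delta(\Delta-4)}{2}\Phi^2-\frac{\Delta^2}{6}\Phi^4,\qquad
    \lambda=-3-\frac\Delta2\Phi^2+\frac\mu2(\Phi-\Phi_*)^2 ,
\end{equation}
which is stable for $\mu>0$ (Appendix~\ref{app:zero}). Its vacuum has $b\Phi'=-\Delta\Phi$ and $\Phi(0)=\Phi_*>0$. In a convenient unit of mass,
\begin{equation}\begin{gathered}
    b=\Phi^{-2/\Delta}e^{-\Phi^2/6},\qquad b'=2+\frac\Delta3\Phi^2,\\
    M^2=b(0)+\frac13\int_0^{\Phi_*}d\Phi\;\Phi^{1-2/\Delta}e^{-\Phi^2/6}.
\end{gathered}\end{equation}
As $\Phi_*\to0$ the geometry approaches RS. As $\Phi_*\to\infty$, $M^2$ tends to a positive constant, while the tangent at the brane gives $C_0\ge1/[b(0)b'(0)^2]\to\infty$. The ratio $C_0f^2/a=48M^2C_0$ thus takes every value above $12$ in this one family.

The proportionality of the matter coupling to $a$ is therefore special to the hard wall. Within the class of models~\eqref{eq:action}, measuring $C_0$ and $f$ gives an \emph{upper bound} on the anomaly, and hence on the number of colors of the CFT.

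\subsection{Dilaton pairs from gluon fusion}

The stress tensor has a nonzero matrix element only between gluons of equal color and opposite helicity. In the center-of-mass frame it is $s\,\epsilon_i\epsilon_j$ up to a phase, with $\vec\epsilon$ a circular polarization vector. Contracting it with the dilaton pair gives
\begin{equation}
    |\Amp(g^+g^-\to\varphi\varphi)|=\frac{tu}{f^2}\,|C(s)| .
\end{equation}
We average over helicities and colors, include $1/2$ for identical dilatons, and use $\int dt\,t^2u^2=s^5/30$. The tree-level partonic cross section is then
\begin{equation}
    \sigma(gg\to\varphi\varphi)=\frac{s^3|C(s)|^2}{15360\,\pi f^4}.
\end{equation}
Below the first KK graviton the series in Eq.~\eqref{eq:C} converges, and we can sum Eq.~\eqref{eq:Cbound}. Throughout that range of energies, every model in our class obeys
\begin{equation}
    \sigma(gg\to\varphi\varphi)\ge\frac{3s}{1280\,\pi f^4}\left[\frac{J_3(x)}{J_1(x)}\right]^2,\qquad x^2=\frac{48a\,s}{f^2}.
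\end{equation}
Backreaction can only increase this rate above its RS value.

\section{The $a$-anomaly and dispersion relations}\label{sec:disp}

The proof of the $a$-theorem~\cite{KS} expresses the anomaly through the forward dilaton amplitude. In our normalization the sum rule is
\begin{equation}\label{eq:KS}
    a=\frac{f^4}{4\pi}\int_0^\infty ds\,\frac{{\rm Im}\,\Amp(s,0)}{s^3},
\end{equation}
provided that $\Amp(s,0)/s^2\to0$ at large $|s|$. One might expect the KK resonances to saturate it at large $N$. With the exact amplitude we can test this.

In a stable vacuum, Eq.~\eqref{eq:a2a0} has the spectral form
\begin{equation}\label{eq:spectral}
    a_\ell(s)=\sum_n\alpha_{\ell,n}\,\frac{m_{\ell,n}^2}{m_{\ell,n}^2-s},\qquad\alpha_{\ell,n}\ge0,\qquad\ell=0,2 .
\end{equation}
Setting $t=0$ in Eq.~\eqref{eq:main} gives
\begin{equation}\label{eq:forward}
    \Amp(s,0)=\frac{s^2}{f^4}\Big[a_2(s)+a_2(-s)+6a_2(0)+4a_0(s)+4a_0(-s)\Big].
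\end{equation}
The poles therefore contribute
\begin{equation}\label{eq:quarter}
    \frac{f^4}{4\pi}\int_0^\infty ds\,\frac{{\rm Im}\,\Amp(s,0)}{s^3}=\frac14a_2(0)+a_0(0)=\left(1-\frac34\nu\right)a .
\end{equation}
By Eq.~\eqref{eq:nu}, the resonances supply at least one quarter of the anomaly and never all of it. In RS they supply exactly one quarter.

The remainder is the term $6a_2(0)$ in Eq.~\eqref{eq:forward}. It comes from KK gravitons in the $t$-channel and grows as $s^2$, so the arc at infinity does not vanish. Spin-2 exchange is known to have this effect on twice-subtracted dispersion relations~\cite{CMRS}, and Eq.~\eqref{eq:quarter} gives its size for the dilaton. If the theory has a UV completion that obeys Eq.~\eqref{eq:KS}, then the missing $\frac34\nu a$ must come from energies beyond the reach of tree-level 5D gravity. This contribution is of order $N^2$, however high the 5D cutoff is.

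The spectral form also constrains the six-derivative coefficient in Eq.~\eqref{eq:lowamp}. Since $s^3+t^3+u^3=3stu$, we have $g=12a_0'(0)-15a_2'(0)$, with primes here denoting $d/ds$. If $m$ is the lightest KK mass, then $0\le a_\ell'(0)\le a_\ell(0)/m^2$, and so
\begin{equation}
    -15\,\nu\le\frac{g\,m^2}{a}\le12\,(1-\nu).
\end{equation}
The RS value is $-j_{1,1}^2\approx-14.68$, close to the lowest value, $-15$, that this allows.

\section{Conclusions}

We have obtained the complete tree-level four-point amplitude of the holographic dilaton in Einstein gravity with arbitrary scalar potentials. The key step was an ansatz that makes the radial part of the action stationary for any dilaton profile. The second-order Einstein equations then reduce to one tensor and one scalar equation with explicit sources. In the RS model the result is a closed expression that resums the four-point derivative expansion begun in Ref.~\cite{CHIRS}.

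Our calculation has definite limits. It is at tree level, with a two-derivative bulk action and a geometry that is regular up to the brane. It does not include the Gauss--Bonnet term, whose effect at four derivatives was found in~\cite{CHIRS}, or a UV brane or other explicit breaking. Beyond four derivatives, we have not computed vertices with five or more dilatons. The matter couplings were derived only for Weyl-invariant fields on the brane.

Within these limits, three statements hold for every choice of potentials:
\begin{itemize}
\item The spin-2 and spin-0 towers determine dilaton scattering at all orders, and their contributions at four derivatives add up to the UV anomaly.
\item The anomaly does not determine the dilaton-matter couplings. Together with $f$ it bounds all of them from below, and only RS attains the bounds.
\item The KK resonances account for a fraction $1-\frac34\nu$ of the dispersive sum rule for the anomaly, with $0<\nu\le1$.
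\end{itemize}

\appendix

\section{The second-order solution}\label{app:second}

In this appendix we check that Eq.~\eqref{eq:solution} solves all of the field equations at order $r^2$, and we evaluate the action on it.

\subsection{Field equations}

For $n^\mu=0$ and $\gamma_{\mu\nu}=e^{2\omega}\eta_{\mu\nu}$, the bulk Lagrangian in $S_\perp$ is
\begin{equation}
    e^{4\omega}\left[\frac32b\,(b'+2b\omega')^2-\frac12b^3\Phi'^2-bV\right].
\end{equation}
At $\omega=0$ its Euler--Lagrange expressions for $b$, $\omega$ and $\Phi^i$ are
\begin{equation}\label{eq:EL}
    E_b=-H-bF,\qquad E_\omega=-4bH-2b^2F,\qquad E_i .
\end{equation}
A transverse, traceless $h_{\mu\nu}$ adds $-\frac18[(\partial h_{\mu\nu})^2+b^3(h'_{\mu\nu})^2]$ to the quadratic Lagrangian. Take $\delta\gamma_{\mu\nu}=h_{\mu\nu}+2\omega\,\eta_{\mu\nu}$ and $\delta X=(\delta b/b,\delta\Phi^i)$. With the source~\eqref{eq:source}, the equations for $\gamma_{\mu\nu}$, $X$ and $n^\mu$ are
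\begin{gather}
    \frac14(\Box-L_2)h_{\mu\nu}+(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\,\omega+\frac18\eta_{\mu\nu}\,\delta E_\omega+\frac12\rho\,t_{\mu\nu}=0,\label{eq:eqgamma}\\
    \Box\,\delta X+\left(\frac23b\,\delta E_b,\;\delta E^i\right)+U\,\Box r^2=0,\label{eq:eqX}\\
    \partial_\mu\left[\delta b'+2b\omega'+\frac23b\,\Phi'\cdot\delta\Phi\right]=0.\label{eq:eqn}
\end{gather}
The brane conditions are $h'_{\mu\nu}=0$ and the linearizations of $b'+2b\omega'=-\frac23\lambda$ and $b\Phi'_i=\lambda_i$. The condition on $b'$ follows from the vanishing of the bracket in Eq.~\eqref{eq:eqn}.

Now set $\omega=-\rho r^2/12$. By Eq.~\eqref{eq:theta}, the second term of Eq.~\eqref{eq:eqgamma} converts $t_{\mu\nu}$ into $\theta_{\mu\nu}$. This gives the first of Eqs.~\eqref{eq:heavy}, provided that $\delta E_\omega=0$.

To deal with $\omega$ in the other equations, note that $S_\perp$ at $n^\mu=0$ is invariant under $w\to w+\epsilon$ at each $x$ separately, as long as $\epsilon=0$ on the brane. Acting on the background, this transformation generates
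\begin{equation}
    \omega=\frac{\epsilon'}{2},\qquad\delta b=\epsilon b'-\epsilon'b,\qquad\delta\Phi=\epsilon\,\Phi' .
\end{equation}
Such a perturbation drops out of $\delta E_b$, $\delta E_\omega$, $\delta E^i$ and the brane conditions. It contributes $\epsilon F/3=0$ to the bracket in Eq.~\eqref{eq:eqn}. The choice $\epsilon=-wv\,r^2$ reproduces our $\omega$, by Eq.~\eqref{eq:rho}, together with $\delta X=r^2Z$.

The remainder $Y=(c/b,\pi^i)$ thus enters the radial equations with $\omega=0$. Eq.~\eqref{eq:eqn} becomes the constraint~\eqref{eq:constraint}. Eq.~\eqref{eq:eqX} becomes the second of Eqs.~\eqref{eq:heavy}, with $\J=U+Z$ and $L_0Y=-(\frac23b\,\delta E_b,\delta E^i)$. The form of $\J$ in Eq.~\eqref{eq:J} follows from Eq.~\eqref{eq:ids}.

\subsection{The scalar operator}

We use the constraint to eliminate $c'$, and the background equation $V^i=b^2D\Phi'^i+3bb'\Phi'^i$ to eliminate $V^i$. The variations of $H$ and $F$ are then
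\begin{equation}\label{eq:Xi}
    \delta H=-b\,\Xi,\qquad\delta F=2\,\Xi,\qquad\Xi\equiv c\,\Phi'^2+b\,\Phi'\cdot D\pi-\pi\cdot D(b\Phi').
\end{equation}
Eq.~\eqref{eq:EL} now gives $\delta E_\omega=0$, as required, and $\delta E_b=-b\,\Xi$. Together with the linearization of $E^i$, this yields
\begin{equation}\label{eq:L0}\begin{split}
    (L_0Y)^0&=\frac23b^2\,\Xi,\\
    (L_0Y)^i&=-D(b^3D\pi^i)+bV^i{}_j\pi^j-b^3\mathcal{R}^i{}_{jkl}\Phi'^j\pi^k\Phi'^l-3b^3\left(\frac cb\right)'\Phi'^i-2cV^i ,
\end{split}\end{equation}
where $\mathcal{R}$ is the curvature of $G_{ij}$. The remaining brane condition is
\begin{equation}\label{eq:bc}
    b\,D\pi^i+c\,\Phi'^i=\lambda^i{}_j\,\pi^j\qquad\text{at }w=0 .
\end{equation}

For the equation for $Y$ to be consistent, $L_0Y$ and $\J$ must themselves obey the constraint. The expressions in Eq.~\eqref{eq:bg} satisfy the off-shell identity $H'+E\cdot\Phi'/b=b'F$. Linearizing it with Eq.~\eqref{eq:Xi} gives
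\begin{equation}
    (b^3\Xi)'+b\,\Phi'_i\,(L_0Y)^i=0,
\end{equation}
which is the constraint for $L_0Y$. For the source, Eq.~\eqref{eq:J} gives
\begin{equation}\label{eq:Jconstraint}
    b\,\Phi'_i\,\J^i=(b\,w^2\Phi'^2)'=-\frac32(b\J^0)' ,
\end{equation}
which is again the constraint. Hence $Y=(L_0-\Box)^{-1}\J\,\Box r^2$, with the inverse taken on the constrained space, completes the solution.

\subsection{The on-shell action}

One half of Eq.~\eqref{eq:source}, evaluated on Eq.~\eqref{eq:solution}, is
\begin{equation}
    S_4=\frac\N2\int d^4x\,dw\left[\frac12\rho\,\theta^{\mu\nu}h_{\mu\nu}+(\J-Z)\cdot Y\,\Box r^2+\left(\frac{\rho^2}{24}+U\cdot Z\right)r^2\Box r^2\right].
\end{equation}
The last term vanishes, since $\int d^4x\,r^2\Box r^2=-\frac23\int d^4x\,r^3\Box r=0$. The term with $Z$ also vanishes. Writing $Z^0=b\,(wv/b)'$ and using the constraint,
\begin{equation}
    \langle Z|Y\rangle=\frac32\int dw\left[\left(\frac{wv}{b}\right)'c+\frac{wv}{b}\,c'\right]=\frac32\left[\frac{wv\,c}{b}\right]_0^\infty=0,
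\end{equation}
because $c$ is bounded. Inserting the solutions of Eq.~\eqref{eq:heavy} then gives Eq.~\eqref{eq:S4}.

Finally, we check that nothing is left at the AdS boundary. Cut off the space at a large $w$, where the counterterms are $-\N\int d^4x\sqrt{-\hat g}\,[3+\frac14R[\hat g]+\mathcal{O}(\Phi^2)+\cdots]$. On the ansatz, Eq.~\eqref{eq:bg} turns the bulk integrand of $S_\perp$ into $(\frac32b^2b')'$. Its lower endpoint cancels the brane term. Its upper endpoint combines with the first counterterm into $\frac32b^2(b'-2)=\mathcal{O}(w^{2-\Delta})$. The scalar counterterms are also $\mathcal{O}(w^{2-\Delta})$, and the curvature counterterms are $\mathcal{O}(1/w)$ up to total derivatives.

For the perturbed solution, $h_{\mu\nu}$ and $\omega$ are $\mathcal{O}(w^{-2})$, $\delta b/b$ is $\mathcal{O}(1/w)$, and $\delta\Phi$ is $\mathcal{O}(w^{-\Delta/2})$. Both $K^\mu{}_\nu-\delta^\mu_\nu$ and the curvature of $\hat g$ are then $\mathcal{O}(w^{-2})$, while $\sqrt{-\hat g}=\mathcal{O}(w^2)$. The boundary terms in the variation of the renormalized action are therefore $\mathcal{O}(1/w)$ for the metric and $\mathcal{O}(w^{2-\Delta})$ for the scalars. All of them vanish for $\Delta>2$.

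\section{The scalar tower at zero momentum}\label{app:zero}

Here we solve $L_0Y=\J$ and derive Eq.~\eqref{eq:a00}. We look for a solution along the background trajectory, $\pi^i=\zeta(w)\Phi'^i$. The constraint becomes $c'=\zeta b''$. Defining
\begin{equation}
    \Omega=b^2(c+b\zeta'-b'\zeta),
\end{equation}
we have $(\Omega/b^2)'=b\zeta''$ and $\Xi=\Omega\,\Phi'^2/b^2$.

The curvature term in Eq.~\eqref{eq:L0} vanishes by antisymmetry. The term with $V_{ij}$ can be eliminated with the derivative of $E^i=0$,
\begin{equation}
    D(b^3D\Phi'^i)-bV^i{}_j\Phi'^j=-3b^3\left(\frac{b'}{b}\right)'\Phi'^i-2b'V^i .
\end{equation}
After substituting $V^i=b^2D\Phi'^i+3bb'\Phi'^i$, the coefficient of $D\Phi'^i$ in $-(L_0Y)^i$ is $2\Omega$. The coefficient of $\Phi'^i$ is $b^3\zeta''+3\Omega b'/b=\Omega'+\Omega b'/b$. Thus
\begin{equation}\label{eq:L0Omega}
    L_0Y=\left(\frac23\Omega\,\Phi'^2,\;\;-2\Omega\,D\Phi'-\Big(\Omega'+\frac{b'}{b}\Omega\Big)\Phi'\right).
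\end{equation}
Since $wb'/b=1-v$, this equals $\J$ for $\Omega=-w^2$. The solution is therefore
\begin{equation}\label{eq:zeta}
    \zeta''=-\frac{(\xi^2)'}{b},\qquad\zeta(0)=0,\qquad c=b'\zeta-b\zeta'-\xi^2 .
\end{equation}
It obeys $c'=\zeta b''$. It also obeys the brane condition~\eqref{eq:bc} for any $\lambda_{ij}$, because $\zeta$ and $\Omega$ both vanish at $w=0$. At large $w$ we have $\zeta''=\mathcal{O}(w^{-3})$, so $\zeta=\mathcal{O}(w)$, and $\pi$ has the required falloff. The free constant $\zeta'(0)$ adds a multiple of the dilaton zero mode.

For any $Y$ along the trajectory, Eq.~\eqref{eq:L0Omega} gives $\Phi'_i(L_0Y)^i=-(b\,\Omega\,\Phi'^2)'/b$. One integration by parts then yields
\begin{equation}\label{eq:form}
    \langle Y|L_0Y\rangle=\int_0^\infty dw\,\frac{\Omega^2\Phi'^2}{b^3}+\zeta\,\Omega\,\Phi'^2\Big|_{w=0}.
\end{equation}
For the solution~\eqref{eq:zeta}, the left side is $a_0(0)/\N$ and the right side is $\int dw\,w^4\Phi'^2/b^3$. This proves Eq.~\eqref{eq:a00}.

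Eq.~\eqref{eq:form} also establishes the stability of the model~\eqref{eq:example}. That model has one scalar and $\Phi'\neq0$, so every fluctuation lies along the trajectory. The brane condition reads $\Omega=\mu b^2\zeta$, and the boundary term is $\mu b^2\pi^2$. For $\mu>0$ the form is non-negative. It vanishes only if $\Omega=0$ and $\zeta(0)=0$, which means $\zeta\propto w$ and describes the dilaton.

\section{Bounds on the matter couplings}\label{app:bound}

Here we prove Eq.~\eqref{eq:Cbound}. Fixing $a$ and $f$ fixes $M$, so we compare $b$ with $b_{\rm RS}=2w+M^2\ge b$. The inverse of $L_2$ acts as
\begin{equation}
    (L_2^{-1}\psi)(w)=\int_w^\infty\frac{dw_1}{b(w_1)^3}\int_0^{w_1}dw_2\,\psi(w_2).
\end{equation}
Define $P_n(w)=\int_0^wdw_1\,(L_2^{-n}\delta)(w_1)$. Then
\begin{equation}\label{eq:Pn}
    P_0=1,\qquad P_{n+1}(w)=\int_0^\infty dw_1\,\frac{\min(w,w_1)}{b(w_1)^3}\,P_n(w_1).
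\end{equation}
Integrating by parts with $\rho=6(wv)'$, and changing variables to $\xi$, we obtain
\begin{equation}\label{eq:Cn}
    C_n=\langle\rho|L_2^{-n-1}\delta\rangle=6\int_0^\infty dw\,\frac{wv\,P_n}{b^3}=6\int_0^{1/2}d\xi\,\xi^2\,\frac{P_n(w)}{w}.
\end{equation}

We need three facts. First, $P_n(w)\ge P_n^{\rm RS}(w)$, by induction in Eq.~\eqref{eq:Pn}. Second, $P_n^{\rm RS}(w)/w$ is non-increasing, because $1/w$ and $\min(w,w_1)/w$ are. Third, $b\le b_{\rm RS}$ implies that at equal $\xi$,
\begin{equation}
    w(\xi)\le w_{\rm RS}(\xi)=\frac{M^2\xi}{1-2\xi}.
\end{equation}
Combining these,
\begin{equation}
    \frac{P_n(w)}{w}\ge\frac{P_n^{\rm RS}(w)}{w}\ge\frac{P_n^{\rm RS}(w_{\rm RS})}{w_{\rm RS}} .
\end{equation}
Inserting this in Eq.~\eqref{eq:Cn} gives $C_n\ge C_n^{\rm RS}$. If $b<b_{\rm RS}$ on some interval, the first inequality is strict for $n\ge1$, and the second is strict on that interval for $n=0$. Equality therefore requires the RS geometry.

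\end{document}
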